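\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\knp}{\kappa_{\mathrm{np}}}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Koll\'ar vanishing for pseudo-effective divisors]{Koll\'ar vanishing for pseudo-effective divisors that are analytically abundant on fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Koll\'ar's vanishing and torsion-freeness theorems to adjoint pairs twisted by a pseudo-effective divisor and its diminished ideal. The hypotheses are an equality of numerical dimensions and an analytic form of abundance on a non-pluripolar set of fibers. Neither can be omitted.
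\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the vanishing and torsion-freeness theorems of \cite{Kol86} to adjoint divisors $K_X+\Delta+L$ in which $L$ need be neither nef nor abundant on the fibers. All varieties are projective over $\C$.

Our starting point is a theorem of Meng \cite[Theorem 1.1]{Men21}, which builds on \cite{EV92, EP08}. Let $f\colon (X,\Delta)\to Y$ be a surjective morphism from a klt pair. If $L\otimes\mathfrak a^c$ is nef and $f$-abundant, $N$ is nef and big, and $D\equiv K_X+\Delta+L+f^*N$, then the sheaves $R^jf_*(\cO_X(D)\otimes\cJ((X,\Delta);\mathfrak a^c))$ have no higher cohomology. The analytic versions of Koll\'ar's theorem \cite{FM21, Fuj16, MQZ26} do not ask for nefness or abundance. However, they start from a singular metric on the whole of $X$, and their conclusion involves the multiplier ideal of that metric. Even for the metric with minimal singularities on a nef line bundle, this ideal can be nontrivial \cite[Example 1.7]{DPS94}.

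We obtain the vanishing for a numerically defined ideal, with an analytic hypothesis on fibers only. A pseudo-effective divisor $L$ has a numerical dimension $\nu(L)$ in the sense of \cite{BDPP13}. It also has a non-pluripolar Kodaira dimension $\knp(L)$, introduced by Finski \cite{Fin26}. This is the largest $k$ such that the non-pluripolar power $T^k$ is nonzero for some closed positive current $T\in c_1(L)$. One has $\kappa\leq\knp\leq\nu$, and we call $L$ \emph{analytically abundant} if $\knp(L)=\nu(L)$. Abundant divisors have this property. So do all divisors with a bounded semipositive metric, such as the tautological divisor on Mumford's ruled surface, which is not numerically equivalent to an effective $\Q$-divisor.

We call $L$ \emph{analytically $f$-abundant} if it is analytically abundant on a non-pluripolar compact set of smooth fibers. No relation between the currents on different fibers is required. We write $\nu_f(L)$ for the numerical dimension of $L$ on a very general fiber. Definitions \ref{rel} and \ref{ideal} give the details, including the conventions for $L\otimes\mathfrak a^c$.

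\begin{thm}\label{main}
Let $(X,\Delta)$ be a klt pair and $f\colon X\to Y$ a surjective morphism. Let $L$ be a $\Q$-Cartier $\Q$-divisor, $\mathfrak a\neq0$ an ideal sheaf and $c>0$ rational. Assume that $L\otimes\mathfrak a^c$ is pseudo-effective and analytically $f$-abundant, and that
\begin{equation}\label{num}
\nu(L\otimes\mathfrak a^c)=\nu_f(L\otimes\mathfrak a^c)+\dim Y.
\end{equation}
If $D\equiv K_X+\Delta+L$ is Cartier, then for every $j\geq0$ the sheaf
$$\mathcal F^j=R^jf_*\big(\cO_X(D)\otimes\cJ_\sigma((X,\Delta);L\otimes\mathfrak a^c)\big)$$
is torsion-free, and $H^i(Y,\mathcal F^j)=0$ for all $i>0$.
\end{thm}

Here $\cJ_\sigma$ is the version for pairs of Lehmann's diminished ideal \cite{Leh14}. It depends on $L$ only through its numerical class, and it equals $\cJ((X,\Delta);\mathfrak a^c)$ in the nef case. Condition \eqref{num} holds for the sum of a nef divisor and the pullback of a nef and big divisor, so Theorem \ref{main} contains Meng's theorem. Example \ref{ex1} shows that the hypothesis on the fibers cannot be dropped, or imposed on just one smooth fiber. Example \ref{ex2} shows that \eqref{num} cannot be weakened to the pseudo-effectivity of $L-f^*N$ for an ample $N$.

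For nef divisors we can omit \eqref{num} and give the range of vanishing. The bound is sharp, see Example \ref{ex0}.

\begin{thm}\label{nef}
Let $(X,\Delta)$ be a klt pair and $f\colon X\to Y$ a surjective morphism. Assume that $L\otimes\mathfrak a^c$ is nef and analytically $f$-abundant, and that $D\equiv K_X+\Delta+L$ is Cartier. Then $\mathcal F^j=R^jf_*(\cO_X(D)\otimes\cJ((X,\Delta);\mathfrak a^c))$ is torsion-free for every $j\geq0$, and
$$H^i(Y,\mathcal F^j)=0\quad\text{for}\quad i>\dim Y+\nu_f(L\otimes\mathfrak a^c)-\nu(L\otimes\mathfrak a^c).$$
\end{thm}

Both theorems are deduced from \cite{FM21, Fuj16} once a global metric with the right singularities is known to exist. Most of the work lies in the following two results, which provide it. The first compares Lelong numbers with Nakayama's invariants $\sigma_E$. For abundant divisors it goes back to \cite{Rus09} in the nef case and to \cite{Leh14} in general. Lehmann asks in the introduction of \cite{Leh14} for other natural conditions that give this equality of ideals.

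\begin{thm}\label{abs}
Let $L$ be an analytically abundant $\Q$-divisor on a smooth variety $X$, and let $T\in c_1(L)$ be a closed positive current with minimal singularities. Then $\ord_E(T)=\sigma_E(L)$ for every prime divisor $E$ over $X$. In particular $\cJ(T)=\cJ_\sigma(X;L)$.
\end{thm}

The second passes from the fibers to the total space.

\begin{thm}\label{add}
Let $f\colon X\to Y$ be a surjective morphism from a smooth variety, $L$ a pseudo-effective $\Q$-divisor on $X$, and $H_Y$ an ample divisor on $Y$.
\begin{enumerate}[\rm(i)]
\item We have $\nu(L)\leq\nu_f(L)+\dim Y$.
\item If equality holds, then $L-sf^*H_Y$ is pseudo-effective for some $s>0$.
\item If equality holds and $L$ is analytically $f$-abundant, then $L$ is analytically abundant. Moreover, it is then analytically abundant on a set of fibers of positive Lebesgue measure.
\end{enumerate}
\end{thm}

The algebraic proofs descend $L$ to the base of its Iitaka fibration, which is not available here. We work instead with envelopes in the big classes $L+\delta H$ and compare the orders in $\delta$ of their Monge--Amp\`ere masses. The main tools are the envelope technique of Darvas, Di Nezza and Lu \cite{DDL18, DDL21} and the contact formula of Di Nezza and Trapani \cite{DNT21}.

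Section \ref{appl} contains consequences with purely algebraic hypotheses, and extensions of the pluricanonical and generic vanishing theorems of \cite{Men21}. We do not know whether, for nef $L$, it is enough to assume that the general fiber $F$ carries a positive current $T_F\in c_1(L|_F)$ with $(F,\Delta|_F+T_F)$ klt.

\section{Preliminaries}

Let $X$ be a smooth variety of dimension $n$, let $H$ be an ample divisor, and let $\omega\in c_1(H)$ be a K\"ahler form. The letters $\theta,\theta'$ denote smooth closed real $(1,1)$-forms, and $\theta_u=\theta+dd^cu$. All products of currents are non-pluripolar products. We write ``q.e.'' for ``outside a pluripolar set''. An inequality between two quasi-psh functions that holds almost everywhere holds everywhere. We denote by $P_\theta(g)$ the largest $\theta$-psh function that is $\leq g$ q.e. It exists when the family of such functions is nonempty and uniformly bounded above. We use the following facts.

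\begin{enumerate}[(P1)]
\item Non-pluripolar products are multilinear, have finite mass and do not charge pluripolar sets. They are local on plurifine open sets, such as $\{u<v\}$ for quasi-psh $u,v$ \cite[Section 1]{BEGZ10}.
\item The mass $\int_XT_1\wedge\dots\wedge T_n$ does not decrease when each $T_i$ is replaced by a less singular positive current in the same class. If $\theta$ has big class and $\theta$-psh functions $u_i$ increase to $u$ almost everywhere, then $\int\theta_{u_i}^n\to\int\theta_u^n$ \cite[Theorems 1.1 and 2.3]{DDL18}.
\item Let $\theta$ have big class. Let $w$ be $\theta$-psh, $\psi$ be $\theta'$-psh and $U$ be $(\theta+\theta')$-psh, with $w+\psi\leq U$ on a plurifine open set $O$. Then $\theta_w^n\leq(\theta+\theta'+dd^cU)^n$ on $O\cap\{w+\psi=U\}$. This is the contact inequality \cite[Lemma 2.9]{DDL23} for the pair $w+\psi\leq\max(w+\psi,U)$, combined with (P1).
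\item If $\theta$ has big class, $g$ is quasi-continuous and $w=P_\theta(g)$ exists, then $\theta_w^n$ is concentrated on $\{w=g\}$ \cite[Theorem 2.7]{DDL23}.
\item If $g$ is smooth and $w\leq g$ is $\theta$-psh, then $\theta_w^n=\theta_g^n$ as measures on $\{w=g\}$ \cite{DNT21}.
\end{enumerate}

Let $L$ be a pseudo-effective $\Q$-divisor and $\theta\in c_1(L)$. For $\delta\geq0$ put
$$\theta^\delta=\theta+\delta\omega,\qquad V_\delta=P_{\theta^\delta}(0).$$
The function $V_\delta$ has minimal singularities, and it decreases pointwise to $V_0$ as $\delta\downarrow0$. Throughout, $\delta$ and $\epsilon$ are rational with $0<\epsilon<\delta\leq1$. By (P2) the limits
$$a_j=\lim_{\epsilon\to0}\int_X(\theta^\epsilon+dd^cV_\epsilon)^j\wedge\omega^{n-j}$$
exist. They are the degrees of the movable intersection products $\langle L^j\rangle$ of \cite{BDPP13}. Again by (P2), as $\epsilon\downarrow0$ we have
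\begin{equation}\label{mass}
m(\delta,\epsilon):=\int_X(\theta^\delta+dd^cV_\epsilon)^n\ \downarrow\ m(\delta):=\sum_j\binom nja_j\delta^{n-j}.
\end{equation}

\begin{defi}
We set $\nu(L)=\max\{j: a_j>0\}$ and $\knp(L)=\max\{j:\theta_{V_0}^j\neq0\}$. A pseudo-effective $\Q$-divisor $L$ is \emph{analytically abundant} if $\knp(L)=\nu(L)$.
\end{defi}

Thus $m(\delta)$ has exact order $\delta^{n-\nu(L)}$. By (P2), $\knp(L)\leq\nu(L)$, and $S^j=0$ for every positive current $S\in c_1(L)$ and every $j>\knp(L)$. We also have $\kappa\leq\knp$ \cite{Fin26} and $\nu\leq\kappa_\sigma$ \cite{CP21}. If $L$ is nef, then $a_j=L^j\cdot H^{n-j}$.

For a prime divisor $E$ over $X$, let $\ord_E$ of a current or quasi-psh function be the generic Lelong number of its pullback along $E$. Nakayama's invariant \cite[Chapter III]{Nak04} is the increasing limit $\sigma_E(L)=\lim_{\epsilon\to0}\ord_E(V_\epsilon)$, see \cite{Bou04}. We write $A_X(E)$ and $A_{X,\Delta}(E)$ for log discrepancies. Two more facts connect the analytic and algebraic notions.

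\begin{enumerate}[(P1)]
\setcounter{enumi}{5}
\item Let $lP_l$ be the moving part of $|l(L+\epsilon H)|$ on a resolution of its base ideal. As $l$ becomes sufficiently divisible, $P_l^j\cdot H^{n-j}$ tends to $\int(\theta^\epsilon+dd^cV_\epsilon)^j\wedge\omega^{n-j}$. This is Fujita approximation for movable products, see \cite{DEL00, BDPP13} and \cite[Section 1.5]{BEGZ10}.
\item A closed positive $(1,1)$-current $S$ satisfies $\cJ(S)=\cJ((1+\eta)S)$ for small $\eta>0$ \cite{GZ15}. Together with \cite[Theorem 5.5]{BFJ08} this gives the valuative criterion. A section $s$ of a line bundle, regular near a closed subset $Z$, lies in $\cJ(S)$ along $Z$ if and only if
$$\inf_E\frac{\ord_E(s)+A_X(E)-\ord_E(S)}{A_X(E)}>0,$$
where $E$ runs over the divisors whose center meets $Z$.
\end{enumerate}

\begin{defi}\label{rel}
Let $f\colon X\to Y$ be a morphism. Replace $Y$ by the Stein factorization, and let $Y^\circ$ be the open subset of its smooth locus over which $f$ is smooth. We say that $L$ is \emph{analytically $f$-abundant} if there is a non-pluripolar compact set $K\subset Y^\circ$ such that $L|_{X_y}$ is analytically abundant for all $y\in K$. If $Y$ is a point, we take $K=Y$.
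\end{defi}

The linear systems in (P6) and their intersection numbers are constant on very general fibers. Hence the numbers \eqref{mass} for $L|_{X_y}$ are the same for all very general $y$. We denote them by $m_f(\delta,\epsilon)$ and $m_f(\delta)$, and we put $\nu_f(L)=\nu(L|_{X_y})$ for such $y$. If $L$ is $f$-abundant in the sense of \cite{Men21}, that is, $\kappa=\kappa_\sigma\geq0$ on the generic fiber, then it is analytically $f$-abundant.

\begin{defi}\label{ideal}
Let $(X,\Delta)$ be a klt pair, with $X$ now possibly singular. Fix a log resolution $\varphi\colon W\to X$ of $(X,\Delta)$ and $\mathfrak a$, write $\mathfrak a\cO_W=\cO_W(-G)$, and put $L_W=\varphi^*L-cG$. A property or invariant of $L\otimes\mathfrak a^c$ means the corresponding one of $L_W$, relative to $f\circ\varphi$ where appropriate. If $L_W$ is pseudo-effective, the stalk at $x$ of the \emph{diminished ideal} $\cJ_\sigma((X,\Delta);L\otimes\mathfrak a^c)$ consists of the $s\in\cO_{X,x}$ with
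$$\inf_E\frac{\ord_E(s)+A_{X,\Delta}(E)-c\ord_E(\mathfrak a)-\sigma_E(L_W)}{A_{X,\Delta}(E)}>0,$$
where $E$ runs over the divisors whose center contains $x$.
\end{defi}

This ideal does not depend on $\varphi$. If $L_W$ is nef, then all $\sigma_E(L_W)$ vanish and it equals $\cJ((X,\Delta);\mathfrak a^c)$. We omit $\Delta$ and $\mathfrak a$ from the notation when they are trivial.

Finally, we recall \cite[Theorem C]{FM21} and \cite[Theorem 1.3]{Fuj16}.

\begin{thm}\label{FM}
Let $g\colon W\to Y$ be a surjective morphism from a smooth variety, $D$ a divisor on $W$, and $S\in c_1(D-K_W)$ a closed positive current. Then the sheaves $R^jg_*(\cO_W(D)\otimes\cJ(S))$ are torsion-free. They have no higher cohomology if $S\geq s\,g^*\omega_Y$, where $s>0$ and $\omega_Y$ is the Fubini--Study form of a projective embedding of $Y$.
\end{thm}

\section{Analytically abundant divisors}

We begin with a version of \cite[Lemma 4.3]{DDL21} that keeps track of constants. The proof follows theirs.

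\begin{lemma}\label{ext}
Let $\theta$ have big class, let $u\leq v\leq0$ be $\theta$-psh, and let $b>1$ and $R\geq0$. If
$$\int_{\{u\geq-R\}}\theta_u^n>(1-b^{-n})\int_X\theta_v^n,$$
then there is a $\theta$-psh function $\psi$ with $\psi+(b-1)v\leq bu$ and $-bR\leq\sup\psi\leq0$.
\end{lemma}

The hypothesis holds for some $R$ as soon as $\int_X\theta_u^n>(1-b^{-n})\int_X\theta_v^n$.

\begin{proof}
For $t>R$ put $u_t=\max(u,v-t)$, $g_t=bu_t-(b-1)v$ and $\psi_t=P_\theta(g_t)$. Then $v-bt\leq\psi_t\leq v$. By (P2), the functions $\psi_t$, $u_t$ and $v$ have the same total mass $M$. Let $\Gamma=\{\psi_t=g_t\}$. By (P4) and (P3),
$$M=\int_\Gamma\theta_{\psi_t}^n\leq b^n\int_\Gamma\theta_{u_t}^n.$$
The set $\{u\geq-R\}$ lies in $\{u>v-t\}$, so its measure under $\theta_{u_t}^n$ exceeds $(1-b^{-n})M$. It therefore meets $\Gamma$, and at a common point $\psi_t=bu-(b-1)v\geq-bR$. As $t\to\infty$, the functions $\psi_t$ decrease to a function with the required properties.
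\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
Put $u=V_0$ and $k=\nu(L)$. We may take $T=\theta_u$. The number $c_k=\int T^k\wedge\omega^{n-k}$ satisfies $0<c_k\leq a_k$, and
\begin{equation}\label{ratio}
\lim_{\delta\to0}\frac{1}{m(\delta)}\int_X(T+\delta\omega)^n=\frac{c_k}{a_k}.
\end{equation}
The main point is to show that $c_k=a_k$.

\emph{Step 1. An auxiliary function.} Choose $b>1$ with $c_k/a_k>1-b^{-n}$, and put $a=1/(b-1)$. By \eqref{ratio} and \eqref{mass} there are $\delta_i\to0$ and $\epsilon_i<\delta_i$ such that Lemma \ref{ext} applies to $u\leq V_{\epsilon_i}$ and the form $\theta^{\delta_i}$. After adding constants, we obtain $\theta^{\delta_i}$-psh functions $\psi_i$ with
\begin{equation}\label{psii}
\sup\psi_i=0,\qquad a\psi_i+V_{\epsilon_i}\leq(1+a)u+C_i.
\end{equation}
A subsequence converges in $L^1$ to a $\theta$-psh function $\psi\leq0$. We claim that for every $\eta>0$ and every sufficiently small $\epsilon>0$ there is an $\eta\omega$-psh function $\chi$ with
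\begin{equation}\label{chi}
V_\epsilon+\chi+a\psi\leq(1+a)u.
\end{equation}

Indeed, the functions $\rho_N=\max_{i\leq N}\psi_i$ increase almost everywhere to a $(\theta+\omega)$-psh function $\rho$ with $\psi\leq\rho\leq0$. Their masses with respect to $\theta+2\omega$ converge to that of $\rho$, which is positive. Hence for any $b'>1$, Lemma \ref{ext} gives $N$ and a $(\theta+2\omega)$-psh function $\chi'$ with $\chi'+(b'-1)\rho\leq b'\rho_N$. Since $\rho\leq0$, this implies $\chi'/b'+\psi\leq\rho_N$. For $b'$ large, $a\chi'/b'$ is $\eta\omega$-psh. After subtracting a constant, it satisfies \eqref{chi} for all $\epsilon\leq\min_{i\leq N}\epsilon_i$, by \eqref{psii}.

\emph{Step 2. Envelopes of large mass.} Fix $0<\tau\leq a$. For $t>0$ put
$$v=\max(u-t,\psi),\qquad U=(1+\tau)u+(a-\tau)v,$$
$$g=U-a\psi=u+\tau(u-v)+a(v-\psi).$$
The function $g$ is defined q.e. and is quasi-continuous. We have $g\leq-a\psi$, and $\psi$ is integrable. So there is a constant $C_0$, independent of $t$ and $\delta$, which bounds from above every $\theta^\delta$-psh function that is $\leq g$ q.e. Now fix $t$ with $\tau t\geq C_0+1$.

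Since $U\geq(1+a)u-at$, inequality \eqref{chi} gives $V_\epsilon+\chi-at\leq g$ q.e. If $\epsilon+\eta<\delta$, the left side is $\theta^\delta$-psh, and its mass is at least $m(\delta-\eta,\epsilon)\geq m(\delta-\eta)$ by multilinearity. Thus $w_\delta=P_{\theta^\delta}(g)$ exists. Using (P2) and letting $\eta\to0$, we obtain
\begin{equation}\label{large}
\int_X(\theta^\delta+dd^cw_\delta)^n\geq m(\delta).
\end{equation}

\emph{Step 3. The equality $c_k=a_k$.} By (P4), the measure in \eqref{large} is concentrated on $\Gamma=\{w_\delta=g\}\cap\{u+\psi>-\infty\}$. We split $\Gamma$ using the plurifine open set $O=\{\psi>u-t\}$.

On $O$ we have $v=\psi$. Hence $w_\delta+\tau\psi\leq(1+\tau)u$ on $O$, with equality on $\Gamma\cap O$. By (P3), the mass of $\Gamma\cap O$ is at most $\int((1+\tau)T+\delta\omega)^n$.

On $X$ we have $w_\delta+a\psi\leq U$, with equality on $\Gamma$. The positive current $S=(1+a)\theta+dd^cU$ lies in $(1+a)c_1(L)$, so $S^j=0$ for $j>k$. Hence (P3) gives, on $\Gamma$,
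$$(\theta^\delta+dd^cw_\delta)^n\leq(S+\delta\omega)^n\leq\delta^{n-k}\mu,\qquad\mu:=(S+\omega)^n.$$
The measure $\mu$ does not depend on $\delta$. On $\Gamma\setminus O$ we have $v=u-t\geq\psi$, and therefore
$$V_\delta\geq w_\delta-C_0\geq u+\tau t-C_0\geq u+1.$$
Combining these estimates with \eqref{large} gives
$$m(\delta)\leq\int_X((1+\tau)T+\delta\omega)^n+\delta^{n-k}\mu(\{V_\delta\geq u+1\}).$$
As $\delta\to0$ the last measure tends to $0$, because $V_\delta\downarrow u$ and $\mu(\{u=-\infty\})=0$. Dividing by $\delta^{n-k}$ and passing to the limit, we get $a_k\leq(1+\tau)^kc_k$. Letting $\tau\to0$ yields $a_k=c_k$.

\emph{Step 4. Lelong numbers.} The limit in \eqref{ratio} is now $1$. So for \emph{every} $b>1$ there are $\epsilon<\delta$ for which Lemma \ref{ext} gives a $\theta^\delta$-psh function $\psi'$ with $\psi'+(b-1)V_\epsilon\leq bu$. For fixed $E$, the values of $\ord_E$ on $(\theta+\omega)$-psh functions are bounded by a constant $C_E$. Hence
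$$\sigma_E(L)\leq\ord_E(u)\leq C_E/b+\ord_E(V_\epsilon)\leq C_E/b+\sigma_E(L).$$
Let $b\to\infty$. The equality of ideals then follows from (P7).
\end{proof}

For Theorem \ref{add} we use an envelope whose mass lies over the given set $K$. A determinant inequality shows that a definite part of this mass survives restriction to the fibers.

\begin{proof}[Proof of Theorem \ref{add}]
Passing to the Stein factorization, we assume that $Y$ is normal and that $f$ has connected fibers. We may also assume that $H_Y$ is very ample, with Fubini--Study form $\omega_Y$. Put
$$\beta=f^*\omega_Y,\qquad p=\dim Y,\qquad d=n-p,\qquad k=\nu_f(L).$$
The case $p=0$ is trivial. So is the case $d=0$, where equality in (i) means that $L$ is big. Assume $p,d>0$.

\emph{Step 1. An obstacle pulled back from the base.} Let $K\subset Y^\circ$ be a non-pluripolar compact set. For (iii), take the set given by Definition \ref{rel}. After shrinking $K$, we may assume that it lies in a coordinate ball $B\Subset Y^\circ$ such that $f^{-1}(B)$ is covered by finitely many relatively compact product charts $U\times B$, in which $f$ is the projection. Let $\gamma=dd^c|y|^2$ on $B$. Choose $R>0$ with the following two properties.
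\begin{enumerate}[(a)]
\item In each chart, $\theta+\omega\leq R\gamma$ on all slices $\{z\}\times B$.
\item Every $(\theta+\omega)$-psh function that is $\leq0$ q.e. on $f^{-1}(K)$ is $\leq R$ on $X$.
\end{enumerate}
Property (b) can be arranged because $f^{-1}(K)$ is not pluripolar \cite{GZ05}.

Let $h$ be the largest $\gamma$-psh function on $B$ with $h\leq1$ on $B$ and $h\leq0$ q.e. on $K$. Then $0\leq h\leq1$. The measure $\lambda=(\gamma+dd^ch)^p$ is finite on $K$ and does not charge pluripolar sets. Take a smooth function $0\leq\chi\leq1$ with compact support in $B$, equal to $1$ on a neighborhood $B'$ of $K$, and put
$$g=R\,(\chi h+1-\chi)\circ f.$$
For a $(\theta+\omega)$-psh function $w$ we have
\begin{equation}\label{equiv}
w\leq g\quad\Longleftrightarrow\quad w\leq0\ \text{ q.e. on } f^{-1}(K).
\end{equation}
The forward implication holds because $g=0$ q.e. on $f^{-1}(K)$. Conversely, by (a) and (b), for almost every $z$ the function $w(z,\cdot)/R$ is a competitor in the definition of $h$. Thus $w\leq Rh\circ f$ over $B$, and $w\leq R$ everywhere.

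We will also use a slicing formula. If $S$ is a closed positive $(1,1)$-current and $0\leq j\leq d$, then, as measures on $f^{-1}(B)$,
\begin{equation}\label{fub}
S^j\wedge\omega^{d-j}\wedge f^*(\gamma+dd^ch)^p=\int_B(S|_{X_y})^j\wedge\omega^{d-j}\,d\lambda(y).
\end{equation}
Fibers on which the potential of $S$ is identically $-\infty$ contribute zero. For smooth potentials this is Fubini's theorem. For bounded potentials it follows by decreasing regularization, first of $h$ and then of the potential of $S$, using Bedford--Taylor convergence and the Chern--Levine--Nirenberg inequality on the fibers. The general case follows by truncation and monotone convergence. The same formula holds with $\omega_Y$ in place of $\gamma+dd^ch$.

\emph{Step 2. The mass estimate.} Fix $\epsilon<\delta$. For $t>0$ put
$$w=P_{\theta^\delta}(\min(g,V_\epsilon+t)),\qquad\mu_t=\mathbf 1_{\{V_\epsilon\leq2R-t\}}(\theta^\delta+dd^cV_\epsilon)^n.$$
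We have $V_\epsilon\leq w\leq V_\epsilon+t$, so $w$ has total mass $m(\delta,\epsilon)$. Fix $t$ so large that $\mu_t(X)\leq m(\delta,\epsilon)/2$.

By \eqref{equiv}, $w$ does not change if we add to $g$ the distance to $f^{-1}(K)$. Apply (P4) to this larger obstacle. It shows that the mass of $w$ is concentrated on $Z\cup\{w=V_\epsilon+t\}$, where
$$Z=f^{-1}(K)\cap\{w=0\}.$$
By (P3), we have $(\theta^\delta+dd^cw)^n\leq\mu_t$ outside $Z$. We claim that over $B'$, with $C_1=\binom npR^p$,
\begin{equation}\label{fischer}
(\theta^\delta+dd^cw)^n\leq C_1(\theta^\delta+dd^cw)^d\wedge f^*(\gamma+dd^ch)^p+\mu_t.
\end{equation}

To prove this, choose smooth $\gamma$-psh functions $h_l\leq2$ decreasing to $h$ near the support of $\chi$. Define $g_l$ and $w_l$ from $h_l$ as above. Then $w_l\downarrow w$ and $w_l\leq2R$. Outside $\{w_l=g_l\}$, the measure of $w_l$ is at most $\mu_t$, by (P4) and (P3). Put $\Theta=\theta^\delta+dd^cg_l$. Apply (P5) to the forms $\theta^\delta+s\beta$ for $s\geq0$ and compare coefficients of $s$. This gives, on $\{w_l=g_l\}$,
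$$(\theta^\delta+dd^cw_l)^n=\Theta^n,\qquad(\theta^\delta+dd^cw_l)^d\wedge\beta^p=\Theta^d\wedge\beta^p.$$
At each point of this set $\Theta\geq0$, since $g_l$ touches $w_l$ from above. Over $B'$, property (a) shows that $\Theta\leq R(\gamma+dd^ch_l)$ on the slices $\{z\}\times B'$. By Fischer's inequality, the determinant of a semipositive block matrix is at most the product of the determinants of its diagonal blocks. Therefore
$$\Theta^n\leq C_1\,\Theta^d\wedge f^*(\gamma+dd^ch_l)^p$$
at the contact points over $B'$. As $f^*(\gamma+dd^ch_l)^p$ is a smooth multiple of $\beta^p$, this proves \eqref{fischer} for $w_l$ and $h_l$. The class of $\theta^\epsilon$ is big, so $V_\epsilon$ is locally bounded on a Zariski open set. There we can pass to the limit by Bedford--Taylor convergence. The complement is pluripolar, so \eqref{fischer} follows.

Let $e(y)$ be the measure of $X_y\cap\{w=0\}$ under $((\theta^\delta+dd^cw)|_{X_y})^d$. Integrating \eqref{fischer} over $Z$ and using \eqref{fub}, we obtain
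\begin{equation}\label{key}
m(\delta,\epsilon)\leq2C_1\int_Ke(y)\,d\lambda(y).
\end{equation}
Here $C_1$ and $\lambda$ do not depend on $\delta$ or $\epsilon$.

\emph{Step 3. Proof of (i) and (ii).} Let $V_{\epsilon,y}$ be the envelope of $0$ for $\theta^\epsilon|_{X_y}$. Then $w|_{X_y}\leq V_{\epsilon,y}+t$. By (P2) we have $e(y)\leq m_f(\delta,\epsilon)$ for very general $y$, hence for $\lambda$-almost every $y$. Letting $\epsilon\to0$ in \eqref{key} gives $m(\delta)=O(m_f(\delta))=O(\delta^{d-k})$. This is (i).

From now on assume $\nu(L)=k+p$. Let $m'$ denote the numbers \eqref{mass} for $L+f^*H_Y$. By (i) for this divisor, there is a rational $s>0$ with $m(\delta)>s\,m'(\delta)$ for all $\delta\leq1$. Given $\delta$, choose $\epsilon$ with $m(\delta,\epsilon)>s\,m'(\delta,\epsilon)$. With $P_l$ as in (P6) and $l$ sufficiently divisible, the nef divisor $Q=P_l+(\delta-\epsilon)H$ satisfies
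$$Q^n>s\,m'(\delta,\epsilon)\geq s\,(Q+f^*H_Y)^n\geq ns\,Q^{n-1}\cdot f^*H_Y.$$
The middle inequality follows from (P2). By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, $Q-sf^*H_Y$ is big. Hence so is $L+\delta H-sf^*H_Y$. Letting $\delta\to0$ proves (ii).

\emph{Step 4. Restriction of the minimal current.} Both $m(\delta)$ and $m_f(\delta)$ have exact order $\delta^{d-k}$. Choose $\delta_i\to0$ and $\epsilon_i<\delta_i$ with $m_f(\delta_i,\epsilon_i)\leq2m_f(\delta_i)$. Let $w^{(i)}$ and $e_i$ be the functions of Step 2, and put $r_i=e_i/m_f(\delta_i,\epsilon_i)$. Then $0\leq r_i\leq1$ almost everywhere for $\lambda$. By \eqref{key}, the integrals $\int_Kr_i\,d\lambda$ are bounded away from $0$. By Fatou's lemma, there is a set $K'\subset K$ of very general points with $\lambda(K')>0$ on which $\limsup r_i>0$.

Fix $y\in K'$. There is $b>1$ with $r_i(y)>1-b^{-d}$ for infinitely many $i$. For these $i$, apply Lemma \ref{ext} on $X_y$ to
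$$u=w^{(i)}|_{X_y}-R,\qquad v=\max(u,V_{\epsilon_i,y}).$$
Its hypothesis holds because $v$ has mass $m_f(\delta_i,\epsilon_i)$, while $\{u\geq-R\}$ has measure at least $e_i(y)$. Since $v\geq V_{0,y}$ and $w^{(i)}-R\leq V_{\delta_i}$, we obtain $\theta^{\delta_i}$-psh functions $\psi_i$ on $X_y$ with
$$-bR\leq\sup\psi_i\leq0,\qquad\psi_i+(b-1)V_{0,y}\leq b\,V_{\delta_i}|_{X_y}.$$
A subsequence converges to a $\theta$-psh function $\psi$ on $X_y$, and
$$\psi+(b-1)V_{0,y}\leq b\,V_0|_{X_y}.$$
In particular, the current $T=\theta+dd^cV_0$ can be restricted to $X_y$. By (P2) and multilinearity,
\begin{equation}\label{pos}
\int_{X_y}(T|_{X_y})^k\wedge\omega^{d-k}\geq(1-1/b)^k\int_{X_y}(\theta+dd^cV_{0,y})^k\wedge\omega^{d-k}.
\end{equation}

\emph{Step 5. Proof of (iii).} Under the hypothesis of (iii), the right side of \eqref{pos} is positive for all $y\in K'$. By \eqref{fub}, the measure $T^k\wedge\omega^{d-k}\wedge f^*(\gamma+dd^ch)^p$ has positive mass over $K$.

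Take the maximum of $h+|y|^2$ and a function $C(|y|^2-r^2)$ that is negative on $K$ and large near $\partial B$. Cutting it off near $\partial B$ gives a bounded $C'\omega_Y$-psh function $\tilde h$ on $Y$, equal to $h+|y|^2$ near $K$. By (P2),
$$\int_XT^k\wedge\omega^{d-k}\wedge(C'\beta)^p=\int_XT^k\wedge\omega^{d-k}\wedge(C'\beta+dd^c(\tilde h\circ f))^p>0.$$
The slicing formula for $\omega_Y$ now gives the assertion about Lebesgue measure. We also get $(T+\beta)^{k+p}\neq0$. By (ii) there is a positive current $T'\in c_1(L-sf^*H_Y)$. The current $(s(T+\beta)+T')/(1+s)$ lies in $c_1(L)$, and its $(k+p)$-th power is nonzero. Hence $\knp(L)\geq k+p=\nu(L)$.
\end{proof}

\section{Vanishing and torsion-freeness}

\begin{proof}[Proof of Theorem \ref{main}]
We use the notation of Definition \ref{ideal} and put $g=f\circ\varphi$. Define $\Delta_W$ by $K_W+\Delta_W=\varphi^*(K_X+\Delta)+cG$. Then
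$$D_W:=\varphi^*D-\lfloor\Delta_W\rfloor\equiv K_W+\{\Delta_W\}+L_W.$$
Let $T\in c_1(L_W)$ have minimal singularities, and let $S$ be the sum of $T$ and the current of integration along $\{\Delta_W\}$. By Theorems \ref{add} and \ref{abs}, $\ord_E(T)=\sigma_E(L_W)$ for all $E$. The numerator in Definition \ref{ideal} therefore equals
$$\ord_E\big(\operatorname{div}(\varphi^*s)-\lfloor\Delta_W\rfloor\big)+A_W(E)-\ord_E(S).$$
If this is positive for all prime divisors $E\subset W$ meeting $\varphi^{-1}(x)$, then $\varphi^*s$ is a regular section of $\cO_W(-\lfloor\Delta_W\rfloor)$ near $\varphi^{-1}(x)$. Since $(X,\Delta)$ is klt, the ratio $A_W(E)/A_{X,\Delta}(E)$ lies between two positive constants. Also $\varphi_*\cO_W(-\lfloor\Delta_W\rfloor)\subset\cO_X$, because the negative part of $\Delta_W$ is exceptional. So (P7), applied to $Z=\varphi^{-1}(x)$, gives
$$\varphi_*\big(\cO_W(D_W)\otimes\cJ(S)\big)=\cO_X(D)\otimes\cJ_\sigma((X,\Delta);L\otimes\mathfrak a^c).$$
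The higher direct images under $\varphi$ are generically zero and torsion-free by Theorem \ref{FM}, so they vanish. Thus $\mathcal F^j=R^jg_*(\cO_W(D_W)\otimes\cJ(S))$, which is torsion-free by the same theorem.

By Theorem \ref{add}(ii) there is a current $T'\in c_1(L_W)$ that dominates a positive multiple of $g^*\omega_Y$. For $0<\eta<1$, let $S_\eta$ be obtained from $S$ by replacing $T$ with $(1-\eta)T+\eta T'$. We have $\cJ(S_\eta)\subset\cJ(S)$ because $T$ has minimal singularities. For small $\eta$, the reverse inclusion follows from the openness in (P7), H\"older's inequality and Skoda's integrability theorem. Theorem \ref{FM}, applied to $S_\eta$, gives the vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
By relative Kawamata--Viehweg vanishing, $R^j\varphi_*\cO_W(D_W)=0$ for $j>0$. So we may replace $(X,\Delta,L,D)$ by $(W,\{\Delta_W\},L_W,D_W)$ and assume that $X$ is smooth and $\mathfrak a=\cO_X$. We may also replace $Y$ by the Stein factorization. Put $n=\dim X$, $p=\dim Y$, $k=\nu_f(L)$ and $r=p+k-\nu(L)$. Then $r\geq0$ by Theorem \ref{add}(i). If $N$ is nef and big on $Y$, then
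$$(L+f^*N)^{k+p}\cdot H^{n-k-p}\geq L^k\cdot(f^*N)^p\cdot H^{n-k-p}>0,$$
so $L+f^*N$ satisfies \eqref{num}. Let $H_Y$ be very ample. By Theorem \ref{main}, $\mathcal F^j\otimes\cO_Y(H_Y)$ is torsion-free and has no higher cohomology. In particular $\mathcal F^j$ is torsion-free.

We prove the vanishing by induction on $p$. The case $r=0$ is Theorem \ref{main}, and the case $r\geq p$ is trivial. Suppose $0<r<p$. By Theorem \ref{add}(iii) for $L+f^*H_Y$, the divisor $L$ is analytically abundant on a set of fibers of positive measure. By Fubini's theorem we can choose a general $Y_1\in|H_Y|$ that meets this set in a set of positive measure. Then $X_1=f^{-1}(Y_1)$ is smooth and connected, $(X_1,\Delta|_{X_1})$ is klt, and $L|_{X_1}$ is analytically $f$-abundant.

Put $L_\delta=L+\delta H$. The Khovanskii--Teissier inequality gives
$$1+\frac{L_\delta^{n-1}\cdot X_1}{L_\delta^n}\geq\left(\frac{(L_\delta+X_1)^n}{L_\delta^n}\right)^{1/n}.$$
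The right side has order $\delta^{-r/n}$, so it tends to infinity as $\delta\to0$. The fraction on the left has order $\delta^{\nu(L)-\nu(L|_{X_1})-1}$. Hence $\nu(L|_{X_1})\geq\nu(L)$. By induction, $\mathcal G^j=R^jf_*\cO_{X_1}(D+X_1)$ has no cohomology in degrees $>r-1$. Torsion-freeness yields exact sequences
$$0\to\mathcal F^j\to\mathcal F^j\otimes\cO_Y(H_Y)\to\mathcal G^j\to0.$$
Therefore $H^i(Y,\mathcal F^j)\cong H^{i-1}(Y_1,\mathcal G^j)=0$ for $i>r$.
\end{proof}

The next three examples show the limits of these theorems.

\begin{exa}\label{ex0}
Let $C$ be an elliptic curve, $Y=C^p$, and $f\colon X=C^d\times Y\to Y$ the projection. Let $L$ be the pullback of an ample divisor from the product of $k$ factors of $C^d$ and $p-r$ factors of $Y$. The bound in Theorem \ref{nef} is $r$, and $H^r(Y,f_*\cO_X(K_X+L))\neq0$ by the K\"unneth formula.
\end{exa}

\begin{exa}\label{ex1}
We let the bundle of \cite[Example 1.7]{DPS94} vary in a family. Let $C$ and $Y$ be elliptic curves, $P$ a line bundle of degree $2$ on $Y$, and $s\neq0$ a section of $P$. Let $\phi\colon\cO_Y^{2}\to P^2$ be $s$ times the evaluation map of $P$. Its kernel is the subbundle $P^{-1}$. For $0\neq e\in H^1(C,\cO_C)$, the class $e\otimes\phi$ defines an extension
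$$0\to P^2\to\mathcal E\to\cO^{2}\to0$$
on $C\times Y$. The bundle $\mathcal E$ is nef and contains $P^2\oplus P^{-1}$ as a subbundle. If $s(y)\neq0$, then $\mathcal E|_{C\times\{y\}}$ is the sum of $\cO_C$ and the nonsplit self-extension of $\cO_C$. Its third symmetric power has a $4$-dimensional space of sections \cite{Ati57}. So the direct image of $S^3\mathcal E$ on $Y$ has rank $4$, and it equals its saturated subsheaf $S^3(P^2\oplus P^{-1})$.

Let $f\colon X=\mathbf P(\mathcal E)\to Y$ be the projection, $\xi$ the tautological divisor, and $L=6\xi+f^*P$. Then $L$ is nef and satisfies \eqref{num}, and $K_X+L\sim3\xi+3f^*P$. Hence $\cO_Y$ is a direct summand of $f_*\cO_X(K_X+L)$, and
$$H^1(Y,f_*\cO_X(K_X+L))\neq0.$$
Note that $f$ is smooth and that $L$ is semiample on the fibers over the zeros of $s$.
\end{exa}

\begin{exa}\label{ex2}
Keep the notation of Example \ref{ex1}. Let $H$ be ample on $X$, and let $\mathcal P$ be the pullback to $X\times\hat Y$ of the Poincar\'e bundle. Put $X'=\mathbf P(\cO\oplus\mathcal P(H))$, with projections $\pi\colon X'\to X$ and $f'\colon X'\to Y$. Let $\Sigma$ be the tautological divisor given by the summand $\cO$, and let $L'=\Sigma+\pi^*L$. Then $L'-f'^*P$ is pseudo-effective.

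On a fiber of $f'$ the bundle $\mathcal P$ is unitary flat, so $\Sigma$ has a smooth semipositive metric there. Intersection numbers on the fiber are the same as for trivial $\mathcal P$. Hence $\Sigma$ and $L'$ both have numerical dimension $4$ on it, and $L'$ is nef and analytically abundant on every fiber of $f'$.

For $t>0$, the class $M=L+t(H+\mathcal P)$ on $X\times\hat Y$ is not pseudo-effective. Indeed, restrict it to $\Gamma\times\hat Y$, where $\Gamma\subset X$ is a very general complete intersection curve. There $M^2<0$, and $M$ has degree $0$ on the fibers over $\Gamma$. The negative part of a Zariski decomposition of $M$ would lie in these irreducible fibers and so be zero, contradicting $M^2<0$.

Now fix an ample divisor $H'=\Sigma+H''$ on $X'$, with $H''$ pulled back from $X\times\hat Y$. The sections of $l(L'+\epsilon H')$ split into the spaces $H^0(lL+l\epsilon H''+j(H+\mathcal P))$, and those in the $j$-th space vanish to order $l(1+\epsilon)-j$ along $\Sigma$. By the previous paragraph, the ratios $j/l$ for the nonzero spaces tend to $0$ with $\epsilon$. Thus $\sigma_\Sigma(L')\geq1$. Since $L'-\Sigma$ is nef, we get $\sigma_E(L')=\ord_E(\Sigma)$ for all $E$, so $\cJ_\sigma(X';L')=\cO_{X'}(-\Sigma)$. Therefore
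$$R^1f'_*\big(\cO_{X'}(K_{X'}+L')\otimes\cJ_\sigma(X';L')\big)\cong f_*\cO_X(K_X+L),$$
which has nonzero $H^1$.
\end{exa}

\section{Applications}\label{appl}

We first record two statements with algebraic hypotheses. The first needs no nefness. In the second, abundance may be supplied in part by the boundary.

\begin{coro}\label{alg}
Let $(X,\Delta)$ be a klt pair and $f\colon X\to Y$ a surjective morphism. Let $L$ and $N$ be $\Q$-Cartier $\Q$-divisors on $X$ and $Y$, with $N$ big, and let $D\equiv K_X+\Delta+L+f^*N$ be Cartier.
\begin{enumerate}[\rm(i)]
\item If $L$ is pseudo-effective and $f$-abundant, then the sheaves $R^jf_*(\cO_X(D)\otimes\cJ_\sigma((X,\Delta);L+f^*N))$ are torsion-free and have no higher cohomology.
\item If $L$ and $N$ are nef, and $L+\Delta'$ is $f$-abundant for some $\Q$-Cartier $\Q$-divisor $0\leq\Delta'\leq\Delta$, then the same holds for the sheaves $R^jf_*\cO_X(D)$.
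\end{enumerate}
\end{coro}

\begin{proof}
(i) Put $k=\nu_f(L)$, which is the Iitaka dimension of $L$ on the generic fiber. For sufficiently ample $H_Y$ we have $\kappa(L+f^*H_Y)=k+\dim Y$ \cite[Proposition 1.14]{Mor87}. For small $\eta>0$, the divisor $L+f^*N-\eta(L+f^*H_Y)$ is pseudo-effective. Hence $\nu(L+f^*N)\geq\knp(L+f^*N)\geq k+\dim Y$. By Theorem \ref{add}(i), condition \eqref{num} holds, and Theorem \ref{main} applies.

(ii) Apply (i) to the pair $(X,\Delta-\Delta')$ and the divisor $L+\Delta'$. We have $\sigma_E(L+\Delta'+f^*N)\leq\ord_E(\Delta')$. Since $(X,\Delta)$ is klt, the diminished ideal is trivial.
\end{proof}

Finally we turn to multiples of adjoint divisors. For $f$-abundant $L$, the next statement is \cite[Theorems 1.3 and 1.4]{Men21}, proved there by the method of \cite{PS14}.

\begin{coro}
Let $f\colon X\to Y$ be a morphism from a klt pair $(X,\Delta)$, let $L$ be nef and analytically $f$-abundant, let $m\geq1$ be rational, and let $D$ be Cartier.
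\begin{enumerate}[\rm(i)]
\item Suppose that $D\equiv m(K_X+\Delta+L)+lf^*H_Y$, where $H_Y$ is ample and base point free and $l>(m-1)(\dim Y+1)$ is rational. Then $H^i(Y,f_*\cO_X(D))=0$ for $i>0$.
\item If $Y$ is an abelian variety and $D\equiv m(K_X+\Delta+L)$, then $f_*\cO_X(D)$ is a $\mathrm{GV}$-sheaf.
\end{enumerate}
\end{coro}

\begin{proof}
For $m=1$, statement (i) follows from Theorem \ref{nef} applied to the Stein factorization. The proofs of \cite[Theorems 1.3 and 1.4]{Men21} use $f$-abundance only to invoke this case, for pullbacks of $L$ under log resolutions and \'etale base changes. These operations preserve our hypothesis. An \'etale base change leaves the fibers unchanged and preserves non-pluripolar sets. A birational pullback preserves $\nu$ for nef divisors, and it preserves the nonvanishing of non-pluripolar products, since these ignore proper analytic subsets. So the proofs apply without change.
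\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[Ati57]{Ati57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[BFJ08]{BFJ08} S. Boucksom, C. Favre and M. Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 449--494.

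\bibitem[CP21]{CP21} S. R. Choi and J. Park, \emph{Comparing numerical Iitaka dimensions again}, arXiv:2111.00934.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018), 2049--2087.

\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza and C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. \textbf{771} (2021), 137--170.

\bibitem[DDL23]{DDL23} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem[DEL00]{DEL00} J.-P. Demailly, L. Ein and R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

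\bibitem[DNT21]{DNT21} E. Di Nezza and S. Trapani, \emph{Monge--Amp\`ere measures on contact sets}, Math. Res. Lett. \textbf{28} (2021); arXiv:1912.12720.

\bibitem[EP08]{EP08} L. Ein and M. Popa, \emph{Global division of cohomology classes via injectivity}, Michigan Math. J. \textbf{57} (2008), 249--259.

\bibitem[EV92]{EV92} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fin26]{Fin26} S. Finski, \emph{Kodaira--Iitaka dimension and multiplicity: an analytic perspective}, arXiv:2603.22194.

\bibitem[Fuj16]{Fuj16} O. Fujino, \emph{Koll\'ar--Nadel type vanishing theorem}, arXiv:1607.04684.

\bibitem[FM21]{FM21} O. Fujino and S. Matsumura, \emph{Injectivity theorem for pseudo-effective line bundles and its applications}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021); arXiv:1605.02284.

\bibitem[GZ15]{GZ15} Q. Guan and X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. (2) \textbf{182} (2015), 605--616.

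\bibitem[GZ05]{GZ05} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem[Kol86]{Kol86} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. (2) \textbf{123} (1986), 11--42.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Leh14]{Leh14} B. Lehmann, \emph{Algebraic bounds on analytic multiplier ideals}, Ann. Inst. Fourier \textbf{64} (2014); arXiv:1109.4452.

\bibitem[Men21]{Men21} F. Meng, \emph{On vanishing and torsion-freeness results for adjoint pairs}, arXiv:2106.11883.

\bibitem[MQZ26]{MQZ26} X. Meng, C. Qing and X. Zhou, \emph{Vanishing theorems for pseudo-effective line bundles}, arXiv:2602.13821.

\bibitem[Mor87]{Mor87} S. Mori, \emph{Classification of higher-dimensional varieties}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 269--331.

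\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Rus09]{Rus09} F. Russo, \emph{A characterization of nef and good divisors by asymptotic multiplier ideals}, Bull. Belg. Math. Soc. Simon Stevin \textbf{16} (2009), 943--951.

\end{thebibliography}

\end{document}
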